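\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\pd}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\res}{\mathbin{\llcorner}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Prevalence of fractal singular sets]{Area-minimizing surfaces with
fractal singular sets: a short proof of prevalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu proved that a nonzero homology class of dimension $n\ge3$ and codimension
at least $3$, if it has an embedded representative, contains an area-minimizer
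for some smooth metric whose singular set is any given closed subset of
$S^{n-2}$. We give a short proof in which no calibration is glued or extended.
A calibration is written down only near the singular set. The global metric is
a single formula, obtained by pulling back along a map that collapses the
normal discs of the regular part. Torsion classes and non-orientable manifolds
are included.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Almgren asked whether an area-minimizing current can be singular along a Cantor
set of fractional dimension \cite[Problem 5.4]{Pr}. Liu showed in \cite{L1}
that it can, in specially chosen ambient manifolds. He then showed that the
ambient topology hardly matters \cite[Theorems 1.1 and 1.2]{L2}. This paper
gives a simpler proof of those two theorems. The first is the following.

\begin{thm}\label{prevalence}
Let $M$ be a closed smooth manifold of dimension $n+m$, orientable or not, with
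$n,m\ge3$ and $H_n(M;\Q)\ne0$. For every $s\in[n-3,n-2]$ there are a smooth
metric on $M$ and a homologically area-minimizing integral $n$-cycle whose
singular set has Hausdorff dimension $s$. If $M$ is orientable, every
$s\in[0,n-2]$ occurs.
\end{thm}

The second, which is the main one, prescribes both the class and the singular
set.

\begin{thm}\label{main}
Let $M$ be a closed connected smooth manifold of dimension $n+m$, orientable or
not, with $n,m\ge3$. Let $\alpha\in H_n(M;\Z)$ be a nonzero class represented
by an embedded closed oriented submanifold, and let $K\subset S^{n-2}$ be
closed. Then there are a smooth embedding $S^{n-2}\subset M$, a smooth metric
$g$ on $M$ and an integral cycle $T\in\alpha$ with these properties.
\begin{itemize}
\item $T$ is the unique area-minimizer in $\alpha$ for $g$, except that when
$2\alpha=0$ the minimizers are exactly $T$ and $-T$.
\item The singular set of $T$ is $K$, and so is the $(n-2)$-th stratum of its
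Almgren stratification.
\end{itemize}
\end{thm}

\begin{rem}
The provisos about $\alpha=0$ and $2\alpha=0$ are not written in \cite{L2}, but
they are forced. The only minimizer in the zero class is $0$, and if
$2\alpha=0$ then $T$ and $-T$ are homologous and have equal mass. A
disconnected $M$ is handled one component at a time, since $K=\varnothing$ is
allowed.
\end{rem}

\begin{rem}
In \cite{L2}, Theorem \ref{prevalence} is deduced from Theorem \ref{main} and
Thom's realization theorem \cite{Th}. Thom assumes that $M$ is orientable (see
\cite[Section 6]{GJS}), so Section \ref{secprev} supplies a separate argument
for the other case. The theorems of \cite{L2} on tori, moduli spaces and graphs
are not considered here.
\end{rem}

The proof of Theorem \ref{main} in \cite{L2} attaches a singular cycle to the
given submanifold by connected sums, and then invokes a gluing lemma from
\cite{L3}. The later proof in \cite{L4} goes through a connected sum theorem
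for calibrated currents. Both rest on Zhang's method of gluing calibrations
\cite{Z1}, part of which is simplified in \cite{Z2}. In that method one patches
closed forms along the cycle, restores the comass bound in the transition
region using \cite[Lemma 2.14]{HL}, and finds a neighborhood of the whole
singular cycle with cyclic $n$-th homology. The proof below has none of these
steps. It uses no result from these papers, only basic differential topology
and the four textbook facts in Section \ref{facts}.

\subsection{Sketch of the proof}
We put an $S^{n-2}$-family of Whitney kinks into the given submanifold, and
lift one sheet by a function with zero set $K$. The image $X$ meets itself
exactly along $K$. In a small box $Q$ around $K$ it is calibrated by an
explicit form.

Extend the metric of the box to $M$ in any way at all. Then $X$ is already
minimizing among homologous cycles supported in $X\cup Q$, because outside the
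box such a cycle has to be a multiple of $X$. Collapsing the normal discs of
the regular part gives a smooth map $F$ from a neighborhood of $X$ into
$X\cup Q$. We pull the metric back by $F$ and add a nonnegative term which
vanishes on vectors tangent to $X$ and is large far from $X$. Minimizers for
the new metric lie in the domain of $F$, and $F$ does not increase their area.
This finishes the proof.

Several ingredients are borrowed. Lifting one sheet and warping the metric to
keep the pair calibrated is Liu's idea \cite[Lemma 3.3]{L1}. Our Lemma
\ref{model} is his model, with a divergence-free field in place of his
retractions. Lemma \ref{comass} is a case of \cite[Lemma 2.1]{DHM}, and Lemma
\ref{kink} is a compactly supported form of Whitney's example \cite{Wh}.
Trapping minimizers by enlarging the metric is a known device
\cite{Sm,Z1,L3}. The simplification lies in Lemma \ref{collapse} and
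Proposition \ref{global}. Their closest relative known to us is Liu's
realization theorem for regular cylindrical cones mod $2$
\cite[Theorem 3]{L5}, which already dispenses with calibrations and uses a
gluing of metrics inspired by Zhang's.

\section{Basic notions and preliminaries}
\subsection{Integral currents}\label{facts}
A \emph{cycle} is a compactly supported integral $n$-current without boundary,
and $\ms_h$ is mass in the metric $h$. A point of the support is \emph{regular}
if near it the cycle is an integer multiple of an embedded submanifold, and
\emph{singular} otherwise. The \emph{spine} of a cone is its space of invariant
translations. For a minimizer, $\mathcal S_j$ is the set of points at which
every tangent cone has spine of dimension at most $j$, and the $j$-th stratum
is $\mathcal S_j\setminus\mathcal S_{j-1}$.

We use the following facts.
\begin{itemize}
\item \emph{Existence} \cite{FF}. Integral currents compute the integral
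homology of a manifold. On a closed Riemannian manifold every class contains a
cycle of least mass.
\item \emph{Constancy} \cite[4.1.31]{Fe}. If, within an open set, a cycle is
supported in a connected, oriented, relatively closed $n$-submanifold, then it
is an integer multiple of that submanifold there.
\item \emph{Pushforward} \cite[4.1.30]{Fe}. If $F$ is smooth, the mass of
$F_\#S$ is at most the integral against $\|S\|$ of the Jacobian of $F$ on the
tangent planes of $S$.
\item \emph{Monotonicity} \cite[\S17]{Si}. Given a closed Riemannian manifold
$(M,h)$ and $r>0$, there is $c>0$ such that any cycle which is stationary in a
ball $B_r(p)$, and has $p$ in its support, has mass at least $c$ in that ball.
\end{itemize}
We also recall that any closed subset of a manifold is the zero set of a
nonnegative smooth function.

\subsection{Calibrations}
The \emph{comass} of an $n$-form is its supremum on orthonormal $n$-frames. A
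\emph{calibration} is a smooth closed form of comass at most $1$. It
\emph{calibrates} a sum of oriented submanifolds if it restricts to the volume
form on each.

\begin{lem}\label{comass}
Let $\R^2\oplus H$ be an orthogonal sum of Euclidean spaces, with standard
coordinates $x_1,x_2$ on $\R^2$. Let $\psi$ and $\sigma$ be constant forms on
$H$ of degrees $n-2$ and $n$ and of comass at most $1$. Then
$dx_1\w dx_2\w\psi+\sigma$ has comass at most $1$.
\end{lem}
\begin{proof}
An $n$-plane meets $H$ in dimension at least $n-2$. So it has an orthonormal
basis $a_1+b_1,a_2+b_2,b_3,\dots,b_n$ with $a_i\in\R^2$ and $b_i\in H$. On this
basis the form has absolute value
\[
|\det(a_1,a_2)\,\psi(b_3,\dots,b_n)+\sigma(b_1,\dots,b_n)|
\le|a_1||a_2|+|b_1||b_2|\le1,
\]
by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Collapsing the normal discs}
\begin{lem}\label{collapse}
Let $C\subset X$ be compact subsets of a closed Riemannian manifold $(M,h)$
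such that $X\setminus C$ is an embedded submanifold. Let $Q$ be a neighborhood
of $C$. Then there are an open set $U\supset X$, a smooth map $F:U\to M$ and a
smooth symmetric $2$-tensor $q\ge0$ on $U$ such that
\begin{itemize}
\item $F$ is homotopic to the inclusion, and $F(U)\subset X\cup Q$;
\item $F^*h+q$ is positive definite at each point of $X$, and agrees with $h$
on vectors tangent to $X\setminus C$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a smooth $\chi:M\to[0,1]$ equal to $1$ on an open set $O\supset C$, and
$\delta>0$, such that the $\delta$-neighborhood of $\spt\chi$ lies in $Q$. Let
$E$ be an open tubular neighborhood of $X\setminus C$ whose radius, which may
vary from point to point, is less than $\delta$. Each $e\in E$ is uniquely
$\exp_pv$, with $p\in X\setminus C$ and $v$ a normal vector shorter than the
radius at $p$. Let $P$ be the orthogonal projection of $T_eM$ onto the tangent
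space of the normal disc through $e$. On $E$ put
\[
F(e)=\exp_p\big(\chi(e)v\big),\qquad q(\xi,\xi)=(1-\chi(e))\,|P\xi|^2.
\]
On $O$ put $F=\mathrm{id}$ and $q=0$. The two definitions agree on $O\cap E$,
so $F$ and $q$ are smooth on $U=O\cup E$.

Replacing $\chi$ by $1-\tau+\tau\chi$, $0\le\tau\le1$, gives the homotopy. If
$\chi(e)=0$, then $F(e)=p\in X$. If $\chi(e)>0$, then $F(e)$ is within $\delta$
of $e\in\spt\chi$, so $F(e)\in Q$.

On $C$ we have $F^*h+q=h$. At a point of $X\setminus C$, split a vector into
tangent and normal parts, $\xi=\xi^\top+\xi^\perp$. Then
$dF(\xi)=\xi^\top+\chi\xi^\perp$ and $P\xi=\xi^\perp$, so
\[
(F^*h+q)(\xi,\xi)=|\xi^\top|^2+(\chi^2+1-\chi)\,|\xi^\perp|^2 .
\]
Since $\chi^2+1-\chi>0$, the second assertion follows.
\end{proof}

\subsection{From a local calibration to a global minimizer}
\begin{prop}\label{global}
Let $T$ be a cycle with support $X$ in a closed manifold $M$, with $[T]\ne0$ in
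$H_n(M;\Z)$. Suppose that $C\subset Q\subset\Omega\subset M$ satisfy the
following.
\begin{itemize}
\item $C\subset X$ is compact and $\mathcal H^n(C)=0$. The set $X\setminus C$
is a connected oriented embedded submanifold, and $T$ is integration over it.
\item $Q$ is a compact neighborhood of $C$, and $X\setminus Q$ is nonempty and
connected.
\item $\Omega$ is open, $H_n(\Omega;\Z)=0$, and $T\res\Omega$ is calibrated by
a form $\phi$ for some smooth metric on $\Omega$.
\end{itemize}
Then there is a smooth metric $g$ on $M$ for which $T$ is area-minimizing in
$[T]$, and every minimizer in $[T]$ is $T$ or $-T$.
\end{prop}
\begin{proof}
Let $h$ be any metric on $M$ that agrees on $Q$ with the given one.

\emph{Step 1: cycles in $X\cup Q$.} We claim that
\begin{equation}\label{easy}
\ms_h(Z)\ge\ms_h(T)\quad\text{for every cycle $Z\in[T]$ supported in
$X\cup Q$.}
\end{equation}
By constancy, $Z=kT$ outside $Q$ for some integer $k$. The cycle $Z-kT$ is
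supported in $Q$, so it bounds in $\Omega$. Hence $k[T]=[Z]\ne0$, which gives
$|k|\ge1$, and $(Z-kT)(\phi)=0$, which gives
\[
\ms_h(Z\res Q)\ge|(Z\res Q)(\phi)|=|k|\,(T\res Q)(\phi)=|k|\,\ms_h(T\res Q).
\]
Adding the mass outside $Q$ proves \eqref{easy}.

\emph{Step 2: the metric.} Take $U,F,q$ from Lemma \ref{collapse}. Choose an
open set $U'\supset X$ with $\overline{U'}\subset U$, and a smooth
$\eta:M\to[0,1]$ with $\eta^{-1}(0)=X$ and $\spt(1-\eta)\subset U'$. For a
constant $\lambda>0$ define
\begin{equation}\label{metric}
g=(1-\eta)(F^*h+q)+\lambda^2\eta\,h .
\end{equation}
This tensor is smooth on $M$. It is positive definite off $X$ because $\eta>0$
there, and on $X$ by the lemma. The lemma also gives $\ms_g(T)=\ms_h(T)$,
whatever $\lambda$ is.

Fix $r>0$ such that $\eta=1$ on every $h$-ball of radius $r$ centered outside
$U'$, and let $c$ be the monotonicity constant for $h$ and $r$. Take $\lambda$
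so large that
\[
\lambda^nc>\ms_h(T)\qquad\text{and}\qquad
\lambda^2h>F^*h\ \text{ on }\overline{U'}.
\]
On $U'$ the tensor
\[
g-F^*h=(1-\eta)\,q+\eta\,(\lambda^2h-F^*h)
\]
is then nonnegative, and it is positive definite off $X$. So the Jacobian of
$F:(U',g)\to(M,h)$ on any $n$-plane is at most $1$, and is less than $1$ at
points outside $X$.

\emph{Step 3: comparison.} Let $S$ minimize $\ms_g$ in $[T]$. Suppose that
$p\in\spt S\setminus U'$. On the $h$-ball $B_r(p)$ we have $g=\lambda^2h$, so
$S$ is stationary for $h$ there. Monotonicity gives
$\ms_g(S)\ge\lambda^nc>\ms_g(T)$, which is impossible. Thus
$\spt S\subset U'$.

Now $F_\#S$ is a cycle in $[T]$ supported in $X\cup Q$. By \eqref{easy},
\[
\ms_g(T)\ge\ms_g(S)\ge\ms_h(F_\#S)\ge\ms_h(T)=\ms_g(T).
\]
So $T$ is a minimizer. Equality in the second inequality forces
$\|S\|(U'\setminus X)=0$, that is, $\spt S\subset X$. By constancy on
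$X\setminus C$, and because $\mathcal H^n(C)=0$, the cycle $S$ is an integer
multiple of $T$. The masses are equal, so $S=\pm T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}
Write $N$ for the round sphere $S^{n-2}$, and
$\Delta=\operatorname{div}\nabla$ for its Laplacian. Choose a smooth function
$f\ge0$ on $N$ with $f^{-1}(0)=K$. After multiplying by a small constant we may
assume that $f<\frac12$ and $|\Delta f|<\frac12$.

\subsection{The local model}
Let $D\subset\R^2$ be the open unit disc. In
\[
\Omega=D\times D\times N\times(-1,1)\times\R^{m-3},
\]
with points written $(x,y,z,t,w)$, consider the two $n$-dimensional sheets
\[
A=\{y=0,\ t=0,\ w=0\},\qquad B=\{x=0,\ t=f(z),\ w=0\}.
\]
Orient them by $dx_1\w dx_2\w\vol_N$ and $dy_1\w dy_2\w\vol_N$. Identifying $N$
with $\{(0,0,z,0,0)\}$, we have $A\cap B=K$.

\begin{lem}\label{model}
$A+B$ is calibrated for a smooth metric on $\Omega$.
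\end{lem}
\begin{proof}
On the Riemannian product $N\times(-1,1)$ set
\[
V=\big(1+(t-f)\Delta f\big)\pd_t-\nabla f,\qquad
\omega=V\mathbin{\lrcorner}(dt\w\vol_N).
\]
The $\pd_t$-component of $V$ is positive, so $|V|$ is smooth and positive.
Since $\operatorname{div}V=\Delta f-\Delta f=0$, the form $\omega$ is closed.
At each point it is $|V|$ times a wedge of orthonormal covectors. Along the
graph of $f$, the field $V=\pd_t-\nabla f$ is an upward normal, so $\omega$
restricts to $|V|$ times the volume form of the graph. Define
\begin{align*}
h&=|dx|^2+|V|\,|dy|^2+g_N+dt^2+|dw|^2,\\
\phi&=dx_1\w dx_2\w\vol_N+dy_1\w dy_2\w\omega .
\end{align*}
Then $\phi$ is closed. Both $\vol_N$ and $dy_1\w dy_2\w\omega$ are wedges of
$h$-orthonormal covectors orthogonal to $dx_1$ and $dx_2$. So $\phi$ has comass
at most $1$ by Lemma \ref{comass}. On $A$ the second term of $\phi$ vanishes
and the first is the volume form. On $B$ the first vanishes and the second is
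the volume form.
\end{proof}

\subsection{A kink}
\begin{lem}\label{kink}
There is an immersion $\gamma:\R^2\to\R^4$, equal to $(u,v)\mapsto(u,v,0,0)$
outside a compact set, whose only self-intersection is one transverse double
point $\gamma(a_-)=\gamma(a_+)$.
\end{lem}
\begin{proof}
Take a smooth function $b$ on $[0,\infty)$ with $b(0)=1$, $b(1)=\frac12$,
$b'<0$ on $[0,2)$ and $b=0$ on $[2,\infty)$. With $b$ evaluated at $u^2+v^2$,
put
\[
\gamma(u,v)=\big(u(1-2b),\ v,\ b,\ uvb\big).
\]
The second entries of $\pd_u\gamma$ and $\pd_v\gamma$ are $0$ and $1$, so
$\gamma$ is an immersion provided $\pd_u\gamma\ne0$. Where $b=0$, the first
entry of $\pd_u\gamma$ is $1$. Where $b>0$ and $u\ne0$, its third entry is
$2ub'\ne0$. Where $b>0$ and $u=0$, it equals $(1-2b,0,0,vb)$, which is nonzero
because $b(0)=1$.

Two distinct points with the same image have the same $v$ and the same $b$, and
this $b$ is positive. So they are $(\pm u,v)$ with $u\ne0$. The first and last
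entries then give $b=\frac12$ and $v=0$, and the points are $a_\pm=(\pm1,0)$.
These do have the same image. The tangent plane at $a_\pm$ is spanned by
$(2,0,\mp1,0)$ and $(0,2,0,\pm1)$, and the four vectors span $\R^4$.
\end{proof}

By transversality, for small $\epsilon>0$ the map
\begin{equation}\label{chart}
(x,y)\longmapsto\gamma(a_-+\epsilon x)+\gamma(a_++\epsilon y)-\gamma(a_+)
\end{equation}
identifies $D\times D$ with a neighborhood of the double point. Since $\gamma$
is proper, for small $\epsilon$ the preimage of this neighborhood is just the
two discs $D_\pm=a_\pm+\epsilon D$. They are mapped, preserving orientation, as
follows: $D_-$ onto $D\times\{0\}$, and $D_+$ onto $\{0\}\times D$.

\subsection{Finishing the proof}\label{finish}
Let $\Sigma$ be an embedded representative of $\alpha$. Since $M$ is connected
and $m\ge2$, its components can be joined by thin tubes that respect
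orientations. So we may assume that $\Sigma$ is connected.

Take a chart $\R^n\times\R^m$ in which $\Sigma$ is $\R^n\times\{0\}$. The sphere
$N\subset\R^{n-1}\subset\R^n$ has a neighborhood $\R^2\times N$ in $\R^n$.
Splitting $\R^m=\R^2\times\R\times\R^{m-3}$, we obtain an open set
\[
G=\R^4\times N\times\R\times\R^{m-3}\subset M,\qquad
\Sigma\cap G=(\R^2\times\{0\})\times N\times\{0\}\times\{0\}.
\]
Orient $N$ so that $\R^2\times N$ has the orientation of $\Sigma$. By
\eqref{chart} we regard $\Omega$ as an open subset of $G$. This also embeds $N$
in $M$.

Choose a compactly supported smooth function $\beta$ on $\R^2$ with $\beta=0$
on $D_-$ and $\beta=1$ on $D_+$. Define $\iota:\Sigma\to M$ to be the inclusion
outside $G$, and
\begin{equation}\label{imm}
\iota(a,z)=\big(\gamma(a),\ z,\ \beta(a)f(z),\ 0\big)
\qquad\text{for }(a,z)\in\R^2\times N .
\end{equation}
This is a smooth immersion. It differs from the inclusion only on a compact
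subset of $\R^2\times N$, and is homotopic to it by linear interpolation. So
$T=\iota_\#\Sigma$ lies in $\alpha$. By construction $T\res\Omega=A+B$. Two
distinct points have the same image exactly when they are $(a_-,z)$ and
$(a_+,z)$ with $f(z)=0$. Therefore $X=\iota(\Sigma)$ is an embedded submanifold
away from $K$.

We apply Proposition \ref{global} with $C=K$ and
\[
Q=\{|x|,|y|,|t|,|w|\le\tfrac12\}\subset\Omega .
\]
The submanifold $\{a_-,a_+\}\times N$ has codimension $2$ in $\Sigma$. So
$\Sigma$ stays connected if we remove a subset of it, or a closed tubular
neighborhood of it. The sets $X\setminus K$ and $X\setminus Q$ are images of
such complements, hence are connected. Also
$H_n(\Omega;\Z)=H_n(S^{n-2};\Z)=0$, and Lemma \ref{model} provides the
calibration. The proposition gives the first assertion of Theorem \ref{main},
because $-T\in\alpha$ exactly when $2\alpha=0$.

Points of $X\setminus K$ are regular. At $z\in K$ the function $f$ has a
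minimum, so $df(z)=0$. The unique tangent cone of $T$ there is the sum of the
planes $\R^2_x\oplus T_zN$ and $\R^2_y\oplus T_zN$, and its spine is $T_zN$.
Hence the singular set is $K$, with $\mathcal S_{n-2}=K$ and
$\mathcal S_{n-3}=\varnothing$. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{prevalence}}\label{secprev}
We may assume that $M$ is connected. Fix a class in $H_n(M;\Z)$ of infinite
order, and a nonempty compact set $K\subset S^{n-2}$ of Hausdorff dimension
$s$. Such sets exist for all $s\in[0,n-2]$; see \cite[Chapter 4]{Ma}.

\subsection{Orientable manifolds}
Thom's theorem \cite[Corollaire II.30]{Th} states that in a closed orientable
manifold every integral homology class has a nonzero multiple represented by an
embedded closed oriented submanifold. Apply Theorem \ref{main} to such a
multiple of our class.

\subsection{Non-orientable manifolds}
Let $s\ge n-3$. Transfer the class to the orientation double cover
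$\widetilde M$ and apply Thom's theorem there. After joining components we get
a connected embedded $\Sigma\subset\widetilde M$ whose projection
$j:\Sigma\to M$ is an immersion representing a nonzero class. Perturb $j$ to be
self-transverse \cite[Chapter III, \S3]{GG}. A small perturbation still lifts
to an embedding in $\widetilde M$, so $j$ has no triple points. Its double
points form a closed submanifold $L\subset M$, empty or of dimension $n-m$. We
need a calibration near $L$.

Each point of $L$ has a chart in which the two sheets are coordinate planes.
Patching the flat connections of these charts by a partition of unity gives a
connection near $L$ for which both sheets are totally geodesic. Its exponential
map identifies a tubular neighborhood $\Omega_L$ of $L$ with a disc bundle in
$\nu_1\oplus\nu_2$, and the sheets with $\nu_1$ and $\nu_2$. Here $\nu_i$ is
the normal bundle of $L$ in the $i$-th sheet, of rank $m$. The labels $1,2$ are
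only local: the $\nu_i$ are the two branches of the normal bundle of
$j^{-1}(L)$ in $\Sigma$.

Give that bundle a fiber metric and a compatible connection, and give $L$ a
metric. The tangent spaces of $\Omega_L$ then split as
$TL\oplus\nu_1\oplus\nu_2$, and we declare the summands orthogonal. The linear
projections $\pi_i$ onto the sheets are Riemannian submersions. With $\vol_i$
the volume form of the $i$-th sheet, oriented by $\Sigma$, put
\[
\phi_L=\pi_1^*\vol_1+\pi_2^*\vol_2 .
\]
This form is closed and does not depend on the labels. Its $i$-th term is a
unit volume form of $TL\oplus\nu_i$, so Lemma \ref{comass}, applied with
$\R^2\subset\nu_1$, bounds its comass by $1$. Each projection maps the other
sheet into $L$, and $\dim L<n$. Thus $\phi_L$ calibrates both sheets.

Now make the modification \eqref{imm} in a chart that is disjoint from
$\Omega_L$ and meets $j(\Sigma)$ in a single plane. Let $Q_L\subset\Omega_L$ be
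a smaller closed disc bundle. Proposition \ref{global} applies to
\[
K\cup L\ \subset\ Q\cup Q_L\ \subset\ \Omega\cup\Omega_L .
\]
Indeed $H_n(\Omega_L;\Z)=H_n(L;\Z)=0$, and the connectedness hypotheses hold as
in Section \ref{finish}, because $j^{-1}(L)$ has codimension $m\ge2$ in
$\Sigma$. The resulting minimizer has singular set $K\cup L$. Since
$n-m\le n-3\le s$, this set has Hausdorff dimension $s$.\qed

\begin{thebibliography}{99}
\bibitem{Pr} J.~E. Brothers (ed.), \emph{Some open problems in geometric
measure theory and its applications suggested by participants of the 1984 AMS
summer institute}, Proc. Sympos. Pure Math. \textbf{44} (1986), 441--464.

\bibitem{DHM} J. Dadok, R. Harvey and F. Morgan, \emph{Calibrations on
$\R^8$}, Trans. Amer. Math. Soc. \textbf{307} (1988), 1--40.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FF} H. Federer and W.~H. Fleming, \emph{Normal and integral currents},
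Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their
singularities}, Springer, 1973.

\bibitem{GJS} M. Grant, M. Jung and B. Schutte, \emph{On realisability of
twisted homology}, arXiv:2607.24462.

\bibitem{HL} R. Harvey and H.~B. Lawson, \emph{Calibrated foliations}, Amer. J.
Math. \textbf{104} (1982), 607--633.

\bibitem{L1} Z. Liu, \emph{On a conjecture of Almgren: area-minimizing
submanifolds with fractal singular sets}, arXiv:2110.13137.

\bibitem{L2} Z. Liu, \emph{Area-minimizing surfaces with fractal singular sets:
prevalence, moduli space, and refinements on strata}, arXiv:2306.07271.

\bibitem{L3} Z. Liu, \emph{Area-minimizing submanifolds are not generically
smooth} (earlier title: \emph{Homologically area minimizing surfaces with
non-smoothable singularities}), arXiv:2206.08315.

\bibitem{L4} Z. Liu, \emph{On a conjecture of Almgren II: area-minimizing
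submanifolds with fractal singular sets on almost any manifold},
arXiv:2512.24859.

\bibitem{L5} Z. Liu, \emph{Area-minimizing submanifolds are not generically
smooth, except for geodesics, minimal surfaces, and minimal hypersurfaces},
arXiv:2607.24735.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean
spaces}, Cambridge University Press, 1995.

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian
National University, 1983.

\bibitem{Sm} N. Smale, \emph{Singular homologically area minimizing surfaces of
codimension one in Riemannian manifolds}, Invent. Math. \textbf{135} (1999),
145--183.

\bibitem{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Wh} H. Whitney, \emph{The self-intersections of a smooth $n$-manifold
in $2n$-space}, Ann. of Math. \textbf{45} (1944), 220--246.

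\bibitem{Z1} Y. Zhang, \emph{On extending calibration pairs}, Adv. Math.
\textbf{308} (2017), 645--670.

\bibitem{Z2} Y. Zhang, \emph{Detect duality obstruction of calibrations in
smooth category}, arXiv:2512.04789.
\end{thebibliography}
\end{document}
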